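\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of Fefferman's theorem]
{A short proof of Fefferman's theorem for almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32H40, 32Q60}

\begin{abstract}
We give a short proof, valid in every dimension, that a biholomorphism
between smooth strictly pseudoconvex domains in almost complex manifolds is
smooth up to the boundary. It rests on Fatou's theorem and on the Dirichlet
problem for the Laplacian in a half disc, and uses neither the scaling method
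nor discs attached to totally real manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of M.~Gromov \cite{Gr}, strictly pseudoconvex domains in almost
complex manifolds have been basic objects of symplectic and contact geometry.
They carry many holomorphic discs but in general no nonconstant holomorphic
functions, so the classical theorems on domains in $\C^n$ need new proofs in
this setting.

One such theorem is due to C.~Fefferman \cite{Fe}: biholomorphisms of smooth
bounded strictly pseudoconvex domains in $\C^n$ are smooth up to the boundary.
Its almost complex version was proved by B.~Coupet, H.~Gaussier and A.~Sukhov
\cite{CGS} in real dimension four, and then by H.~Gaussier and A.~Sukhov
\cite{GS2} in all dimensions. The aim of this paper is to give a simpler proof
of their result, which reads as follows.

\begin{theorem}\label{Main}
Let $f:D\to D'$ be a smooth diffeomorphism between relatively compact,
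smoothly bounded domains in manifolds of real dimension $2n$. Let $J$ be a
smooth almost complex structure on $\bar D$ for which $D$ is strictly
pseudoconvex. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $f$ extends to a smooth diffeomorphism from $\bar D$ onto $\bar D'$;
\item[(b)] the structure $f_*(J)=df\circ J\circ df^{-1}$ extends smoothly to
$\bar D'$, and $D'$ is strictly pseudoconvex for it.
\end{itemize}
\end{theorem}

The substance of Theorem~\ref{Main} is the following regularity statement.

\begin{theorem}\label{Main2}
Let $D$ and $D'$ be relatively compact, smoothly bounded, strictly
pseudoconvex domains in almost complex manifolds $(M,J)$ and $(M',J')$. Then
every $(J,J')$-biholomorphism $f:D\to D'$ extends smoothly to $\bar D$.
\end{theorem}

In $\C^n$, Fefferman's argument was shortened by S.~Bell and E.~Ligocka
\cite{BL} by means of the Bergman projection, which is not available here.
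Geometric proofs were developed by L.~Nirenberg, S.~Webster and P.~Yang
\cite{We,NWY}, L.~Lempert \cite{Le}, S.~Pinchuk and S.~Khasanov \cite{PK},
F.~Forstneri\v c \cite{Fo} and A.~Tumanov \cite{Tu}. The almost complex proofs
known to us \cite{CGS,GS2,CGS2}, and their extension to proper maps by
L.~Blanc-Centi \cite{BC}, follow this second line. They lift the structures
to the cotangent bundles, where the conormal bundles of the boundaries are
totally real. They determine the cluster set of the lift of $f$ by the scaling
method, which requires a study of limit maps between model domains, with
possibly non-integrable structures when $n>2$. They conclude by filling a wedge
with attached discs and applying a reflection principle and a theorem on
separate smoothness.

We keep the first step of these proofs, namely the Hopf lemma and the
anisotropic estimate of $df$, which we prove directly. We also keep the idea
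of transporting a conormal form \cite{Le,Tu,CGS}, and that of solving the
Cauchy--Riemann equations only to infinite order at the boundary \cite{NWY}.
The rest is replaced by three elementary arguments on a single family of
transversal half discs.

First, Fatou's theorem and an averaging argument show that the normal
component of the transported form has real boundary values, bounded below by a
positive constant, almost everywhere. The maximum principle turns this into a
uniform estimate. This is the main point of the paper, and it replaces the
whole scaling argument. It is in the spirit of Forstneri\v c's use of the
Julia--Carath\'eodory theorem in the integrable case \cite{Fo}. Second, the
boundary conditions now form an ordinary Dirichlet problem, so that smoothness
along the half discs follows from a bootstrap of the usual kind (compare
\cite[Appendix~B]{MS}). Third, an interpolation inequality gives smoothness in
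all the variables. That one transversal direction should suffice is a familiar
principle in the theory of the Bergman projection (see, for instance,
\cite{Ba}). The only result of almost complex analysis that we quote is the
existence of small holomorphic discs \cite{NW}.

Here is the plan of the paper.

Section~2 fixes the notation and lists the classical facts that are used.
In Section~3 we estimate the growth of the derivatives of $f$.

In Section~4 we construct the half discs and the form to be transported, and
we write the equation satisfied by its image under $f$. The boundary values of
this image are determined in Section~5.

Section~6 contains the bootstrap and the proofs of the two theorems. Two
lemmas in one variable are proved in the Appendices.

\section{Preliminaries}

\subsection{The Levi form}
Let $(M,J)$ be an almost complex manifold, with a fixed Hermitian metric. For
a smooth real function $u$ we set $\partial_Ju=\frac12(du-i\,du\circ J)$ and
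\begin{equation}\label{levi}
\LL^J(u)(X)=-d(du\circ J)(X,JX)=X^2u+(JX)^2u+(J[X,JX])u .
\end{equation}
The function $u$ is {\sl strictly plurisubharmonic} where this quadratic form
is positive definite. For a smooth $\chi:\R\to\R$ and $Z=\frac12(X-iJX)$, the
definition gives
\begin{gather}
\LL^J(\chi\circ u)(X)=\chi'(u)\LL^J(u)(X)+4\chi''(u)|\partial_Ju(X)|^2,
\label{chain}\\
d\partial_Ju(Z,\bar Z)=-\tfrac14\LL^J(u)(X).\label{herm}
\end{gather}

Let $D=\{\rho<0\}$ be relatively compact, with $d\rho\neq0$ on $\partial D$.
It is {\sl strictly pseudoconvex} if $\LL^J(\rho)$ is positive definite on
$T\partial D\cap J(T\partial D)$. In view of (\ref{chain}), after replacing
$\rho$ by $e^{K\rho}-1$ with $K$ large, we may and do assume that $\rho$ is
strictly plurisubharmonic near $\partial D$. Nothing is assumed far from the
boundary.

\subsection{Holomorphic maps}
A smooth map $f:(M,J)\to(M',J')$ is {\sl holomorphic} if
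$df\circ J=J'\circ df$. In that case
$\LL^J(u\circ f)(X)=\LL^{J'}(u)(df(X))$. Using a chart or an embedding, we
regard $f$ as vector valued and $J'$ as a smooth matrix function on a Euclidean
space. If $Y=JX$, then $Yf=J'(f)Xf$ and $Xf=-J'(f)Yf$. Differentiating, we get
\begin{equation}\label{second}
(X^2+Y^2)f=Y(J'\circ f)\,Xf-X(J'\circ f)\,Yf+J'(f)[Y,X]f .
\end{equation}

We write $\zeta=x+it\in\C$, $\D_r=\{|\zeta|<r\}$ and
$\D_r^+=\D_r\cap\{t>0\}$. The symbols $\nabla$ and $\Delta$ always denote the
gradient and the Laplacian {\sl in the two variables $(x,t)$}, whereas $d^m$
denotes the collection of derivatives of order $m$ in all the variables. The
letters $c,C$ stand for positive constants which may change from line to line.

We use the theorem of A.~Nijenhuis and W.~Woolf \cite{NW} (see also \cite{IR})
in the following form. Given a compact subset of $M$, there is $r_0>0$ such
that for every point $z$ of this set and every unit vector $v\in T_zM$ there is
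a holomorphic $h:\D_{r_0}\to M$ with $h(0)=z$ and $h_x(0)=v$; these discs are
bounded in the $\CC^2$ norm, uniformly in $z$ and $v$.

\subsection{Classical facts of real analysis}
Besides the maximum principle and the interior $L^p$ and Schauder estimates
for linear elliptic equations, we need the following four facts (see \cite{GT}
for (A) and (B), \cite{Ni} for (C)).

(A) If $\varphi$ is smooth on a closed disc with center $\zeta_0$ and radius
$r$, then, with norms taken on this disc,
\begin{equation}\label{grad}
r|\nabla\varphi(\zeta_0)|\le
C\min\{\|\varphi\|_\infty,\|\nabla\varphi\|_{L^2}\}
+Cr^2\|\Delta\varphi\|_\infty .
\end{equation}
(Subtract the Green potential of $\Delta\varphi$ and use the mean value
property.)

(B) If $\varphi$ is smooth and bounded on $\D_r^+$ and extends continuously by
$0$ to the diameter, then for $r'<r$ and $k\ge0$
\begin{equation}\label{dirichlet}
\|\varphi\|_{W^{k+2,3}(\D_{r'}^+)}\le
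C\big(\|\Delta\varphi\|_{W^{k,3}(\D_r^+)}+\|\varphi\|_\infty\big).
\end{equation}
For $k\ge1$ the Sobolev space $W^{k,3}(\D_r^+)$ is an algebra, is stable under
composition with smooth functions, and embeds in
$\CC^{k-1}(\overline{\D_r^+})$.

(C) On the unit ball of a Euclidean space, for $0<m<l$,
\begin{equation}\label{interp}
\|\varphi\|_{\CC^m}\le C\|\varphi\|_{\CC^0}^{1-m/l}\|\varphi\|_{\CC^l}^{m/l}.
\end{equation}

(D) A Cauchy problem $\varphi_t=\Psi(x,t,s,\varphi,\varphi_x)$,
$\varphi|_{t=0}=\varphi_0(x,s)$, with smooth vector valued data and a parameter
$s$, has a smooth local solution up to an error in the equation that vanishes
to infinite order on $\{t=0\}$. Indeed, the equation determines the functions
$\partial_t^k\varphi|_{t=0}$ recursively, and Borel's lemma provides a smooth
$\varphi$ with these derivatives.

Finally, the next lemma is a variant of Fatou's theorem. It is proved in
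Appendix~1.

\begin{lemma}\label{fatou}
Let $0<\alpha<1$ and $0<r'<r$. Let $\varphi$ be a smooth real function on
$\D_r^+$ with $|\varphi|\le K$ and $|\Delta\varphi|\le Kt^{\alpha-2}$. Then
$\varphi^*(x)=\lim_{t\to0}\varphi(x,t)$ exists for almost every $x\in(-r,r)$.
Moreover, with $C$ depending only on $\alpha,r,r'$:
\begin{itemize}
\item[(i)] if $\varphi^*\le0$ a.e., then $\varphi\le CKt^\alpha$ on
$\D_{r'}^+$;
\item[(ii)] if $\varphi^*=0$ a.e., then
$|\varphi|+t|\nabla\varphi|\le CKt^\alpha$ on $\D_{r'}^+$.
\end{itemize}
\end{lemma}

\section{Growth of the derivatives of a biholomorphism}

From now on $f:D\to D'$ is as in Theorem~\ref{Main2}, and $\rho,\rho'$ are
defining functions chosen as in Subsection~2.1. The results of this section are
known in substance (compare \cite[Section~3]{CGS}), and we give direct proofs.
By symmetry they also hold for $f^{-1}$. We embed a neighborhood of $\bar D'$
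in a Euclidean space.

\subsection{Distance to the boundary}

\begin{proposition}\label{hopf}
We have $c|\rho|\le|\rho'\circ f|\le C|\rho|$ on $D$.
\end{proposition}

\noindent{\it Proof of Proposition~\ref{hopf}.}
By (\ref{levi}), $Pu=\operatorname{trace}\LL^J(u)$ is an elliptic operator with
no term of order zero. Since $f$ is proper, $u=\rho'\circ f$ tends to $0$ at
$\partial D$. Hence $Pu\ge0$ on a thin collar $\{-\varepsilon\le\rho<0\}$. By
(\ref{chain}), $b=1-e^{-K\rho}$ satisfies $Pb\le0$ there if $K$ is large. For
small $c$ we have $u\le cb$ on the compact set $\{\rho=-\varepsilon\}$, so the
maximum principle gives $u\le cb\le cK\rho$ on the collar. The rest of $D$ is
compact, and the first inequality follows. The second is the first one applied
to $f^{-1}$. \qed

\subsection{The tangent map}
For $z\in D$ and $v\in T_zM$ set
$$
N(z,v)=\frac{|v|}{|\rho(z)|^{1/2}}+\frac{|\partial_J\rho(v)|}{|\rho(z)|},
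$$
and define $N'$ on $D'$ in the same way.

\begin{proposition}\label{tangent}
We have $N'(f(z),df_z(v))\le CN(z,v)$ for all $z\in D$ and $v\in T_zM$.
\end{proposition}

We need a Schwarz lemma, related to the estimates of the Kobayashi metric in
\cite{GS1,IR}. Thanks to Proposition~\ref{hopf}, it is enough to treat discs
that lie entirely in a thin collar. This makes the proof, given in Appendix~2,
very short.

\begin{lemma}\label{schwarz}
If $\varepsilon>0$ is small enough, every smooth holomorphic map
$g:\overline{\D}_1\to D'$ with $|\rho'\circ g|\le\varepsilon$ satisfies
$$
|\nabla g(0)|\le C\varepsilon^{1/2},\qquad
|\nabla(\rho'\circ g)(0)|\le C\varepsilon,
$$
with $C$ independent of $g$ and $\varepsilon$.
\end{lemma}

\noindent{\it Proof of Proposition~\ref{tangent}.}
We may assume that $|v|=1$ and that $\delta=|\rho(z)|$ is small. Let $h$ be a
Nijenhuis--Woolf disc for $(z,v)$, and let $R=\kappa/N(z,v)$, where $\kappa>0$
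is a small constant. Then $R\le\kappa\delta^{1/2}$ and, for $|\zeta|\le R$,
$$
|\rho(h(\zeta))-\rho(z)|\le2R|\partial_J\rho(v)|+CR^2
\le(2\kappa+C\kappa^2)\delta\le\delta/2 .
$$
Thus $g(\zeta)=f(h(R\zeta))$ is defined on $\overline{\D}_1$, and
$|\rho'\circ g|$ is comparable to $\delta$ by Proposition~\ref{hopf}. We have
$g_x(0)=R\,df_z(v)$ and
$|\nabla(\rho'\circ g)|=2|\partial_{J'}\rho'(g_x)|$. So Lemma~\ref{schwarz}
gives $R\,N'(f(z),df_z(v))\le C$. \qed

\subsection{Higher derivatives}

\begin{proposition}\label{higher}
The map $f$ extends continuously to $\bar D$. In any coordinates near a point
of $\partial D$ we have $|d^mf|\le C_m|\rho|^{1/2-m}$ for every $m\ge1$.
\end{proposition}

\noindent{\it Proof of Proposition~\ref{higher}.}
The case $m=1$ is contained in Proposition~\ref{tangent}. This bound is
integrable along the normals to $\partial D$, which gives the continuous
extension. Now sum (\ref{second}) over a local frame $X_1,JX_1,\dots,X_n,JX_n$.
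We obtain
$$
\sum a^{jk}(z)\partial_j\partial_kf=Q_2(z,f)(df)+Q_1(z,f)(df),
$$
where $(a^{jk})$ is positive definite, $Q_2$ is quadratic and $Q_1$ is linear
in $df$, and all coefficients are smooth. Fix $z$, put $\delta=|\rho(z)|$, and
consider $F(\xi)=\delta^{-1/2}(f(z+c\delta\xi)-f(z))$ on the unit ball, with
$c$ small. Then $F$ and $dF$ are bounded independently of $z$, and
$$
\sum a^{jk}\partial_j\partial_kF=\delta^{1/2}Q_2(dF)+c\delta\,Q_1(dF),
$$
the coefficients being evaluated at $(z+c\delta\xi,f(z)+\delta^{1/2}F)$. The
right side is bounded, so $F$ is bounded in $\CC^{1,1/2}$ on a smaller ball.
The Schauder estimates then give $|d^mF(0)|\le C_m$ by induction on $m$. \qed

\section{Transport of a conormal form}

Fix $a\in\partial D$. We shall use coordinates
$(x,t,s)\in\R\times\R\times\R^{2n-2}$ centered at $a$ in which $D=\{t>0\}$, and
work on $\Omega=\Omega_r=\D_r^+\times\{|s|<r\}$. The radius $r$ will be
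decreased finitely many times, sometimes without mention. {\sl All radii and
constants are independent of $s$.}

A smooth function on $\Omega$ is called {\sl moderate} if each of its
derivatives, of any order $\ge0$, is $O(t^{-l})$ for some $l$. It is called
{\sl flat} if each of them is $O(t^l)$ for every $l$. The same terms apply to
vector fields and forms, and $\equiv$ denotes equality up to a flat term. A
relation $\equiv$ may be differentiated, and may be multiplied by a moderate
function.

\subsection{Choice of the coordinates and of the form}

\begin{lemma}\label{coord}
There are coordinates as above and a $(1,0)$-form $\theta$, smooth in a
neighborhood of $a$, such that:
\begin{itemize}
\item[(i)] $\rho=-t+O(t^2)$ and $J\partial_x\equiv\partial_t$;
\item[(ii)] $\theta=\partial_J\rho+O(t)$, and in particular
$\theta(\partial_x)=i/2+O(t)$;
\item[(iii)] $d\theta(\partial_{\bar\zeta},E)\equiv0$ for every moderate vector
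field $E$ of type $(1,0)$, where
$\partial_{\bar\zeta}=\frac12(\partial_x+i\partial_t)$.
\end{itemize}
\end{lemma}

\noindent{\it Proof of Lemma~\ref{coord}.}
Near $a$, choose a vector field $T$ on $\partial D$ with $d\rho(JT)=-1$, and a
parametrization $\Phi_0(x,s)$ of $\partial D$ in which $T=\partial_x$. By (D),
$\Phi_0$ extends to a smooth map $\Phi(x,t,s)$ with
$\Phi_t\equiv J(\Phi)\Phi_x$. Since $d\rho(\Phi_t)=-1$ for $t=0$, the map
$\Phi$ defines coordinates, and they satisfy (i).

By (i), $\sigma(\partial_{\bar\zeta})\equiv0$ for every moderate $(1,0)$-form
$\sigma$. Let $(\sigma^j)$ and $(E_k)$ be dual frames of $(1,0)$-forms and of
$(1,0)$ vector fields. If they are moderate, then for moderate functions $p_j$
we have
\begin{equation}\label{frame}
d\Big(\sum_jp_j\sigma^j\Big)(\partial_{\bar\zeta},E_k)\equiv
\partial_{\bar\zeta}p_k-\sum_jp_j\,d\sigma^j(E_k,\partial_{\bar\zeta}).
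\end{equation}
Take frames that are smooth near $a$. By (D), there are smooth $p_j$ for which
the right side of (\ref{frame}) is flat for all $k$, and
$\sum p_j\sigma^j=\partial_J\rho$ at the points of $\{t=0\}$. Then
$\theta=\sum p_j\sigma^j$ satisfies (ii) and (iii). \qed

\subsection{The components of the transported form}
By continuity we may assume that $f(\Omega)$ is relatively compact in a small
chart around $f(a)$. On this chart $\rho'$ is strictly plurisubharmonic, and we
choose a frame of $(1,0)$-forms $\omega^1,\dots,\omega^n$ with
$\omega^n=\partial_{J'}\rho'$. Let $e_1,\dots,e_n$ be the dual frame of $(1,0)$
vector fields, and set
$$
u=\rho'\circ f,\qquad w^j=\omega^j(f_x).
$$
Since $f$ is moderate by Proposition~\ref{higher}, Lemma~\ref{coord}(i) gives
$f_t\equiv J'(f)f_x$. Hence the usual identities for holomorphic discs hold up
to flat terms:
\begin{gather}
f_{\bar\zeta}\equiv\sum_l\bar w^l\bar e_l,\qquad u_\zeta\equiv w^n,
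\label{first}\\
\Delta f\equiv(J'\circ f)_tf_x-(J'\circ f)_xf_t,\qquad
\Delta u\equiv\LL^{J'}(\rho')(f_x).\label{laplace}
\end{gather}
The last one is obtained by applying $d$ to the relation
$f^*(d\rho'\circ J')\equiv u_t\,dx-u_x\,dt$ on the half discs
$\{s=\mathrm{const}\}$.

Our main object is the map $p=(p_1,\dots,p_n):\Omega\to\C^n$ defined by
$$
\theta=\sum_jp_j\,f^*\omega^j .
$$
We write $p=(q,\mu)$, with tangential part $q=(p_1,\dots,p_{n-1})$ and normal
part $\mu=p_n$.

\begin{proposition}\label{lift}
The map $p$ is moderate and satisfies
\begin{equation}\label{eqp}
\partial_{\bar\zeta}p_k\equiv\sum_jp_j\,d\omega^j(e_k,f_{\bar\zeta}),
\qquad k=1,\dots,n.
\end{equation}
Moreover, on $\Omega$,
\begin{gather}
ct\le-u\le Ct,\qquad|\nabla u|\le C,\qquad|\Delta u|\le Ct^{-1},\label{estu}\\
|q|\le Ct^{1/2},\qquad|\mu|\le C,\qquad|\Delta p|\le Ct^{-3/2}.\label{estp}
\end{gather}
\end{proposition}

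\noindent{\it Proof of Proposition~\ref{lift}.}
The dual frames $\sigma^j=f^*\omega^j$ and $E_k=(f^{-1})_*e_k$ are of type
$(1,0)$. They are moderate by Propositions~\ref{hopf} and \ref{higher}, applied
to $f$ and $f^{-1}$. So $p_k=\theta(E_k)$ is moderate, and (\ref{eqp}) follows
from (\ref{frame}) and Lemma~\ref{coord}(iii).

The estimates (\ref{estu}) come from Propositions~\ref{hopf} and \ref{tangent}
and from (\ref{laplace}). Next apply Proposition~\ref{tangent} to $f^{-1}$ and
to the vectors $\Re e_k$. As $\partial_{J'}\rho'(e_k)=0$ for $k<n$, we get
$$
|E_k|\le C,\quad|\partial_J\rho(E_k)|\le Ct^{1/2}\quad(k<n),\qquad
|E_n|\le Ct^{-1/2},\quad|\partial_J\rho(E_n)|\le C.
$$
Since $p_k=\partial_J\rho(E_k)+O(t|E_k|)$, the bounds on $q$ and $\mu$ follow.

Finally, (\ref{eqp}) is a linear elliptic system
$p_{\bar\zeta}\equiv Ap$, with $|d^mA|\le C_mt^{-1/2-m}$ by
Proposition~\ref{higher}. When the disc with center $\zeta$ and radius $t/2$ is
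dilated to unit size, the coefficients and the flat term become uniformly
bounded in every $\CC^m$ norm. As $p$ is bounded, the interior estimates give
$|\nabla p|\le C/t$. Therefore
$\Delta p\equiv4(A_\zeta p+Ap_\zeta)=O(t^{-3/2})$. \qed

\section{Boundary values of the normal component}

We now show that the transported form is, at the boundary, a positive multiple
of $\partial_{J'}\rho'$. Set
$$
y=(u,\ q,\ \Im\mu):\Omega\to\R\times\C^{n-1}\times\R .
$$

\begin{proposition}\label{key}
After shrinking $\Omega$, we have $\Re\mu\ge c$ and
$|y|+t|\nabla y|\le Ct^{1/2}$.
\end{proposition}

Fix $s$. By (\ref{estu}) and (\ref{estp}), Lemma~\ref{fatou} applies with
$\alpha=1/2$ to $u$ and to the real and imaginary parts of the $p_k$. In
particular $\mu$ has boundary values $\mu^*(x)$ almost everywhere. We first
locate them.

\begin{lemma}\label{real}
There is $c_0>0$, independent of $s$, such that $\mu^*(x)$ is real and
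$\mu^*(x)\ge c_0$ for almost every $x$.
\end{lemma}

\noindent{\it Proof of Lemma~\ref{real}.}
By (\ref{laplace}) and the strict plurisubharmonicity of $\rho'$, we have
$c|f_x|^2\le\Delta u+C$. Since $\nabla u$ is bounded, the divergence theorem
bounds the integral of $\Delta u$ over $\D_r\cap\{t>\tau\}$ independently of
$\tau>0$. Hence $f_x\in L^2(\D_r^+)$. By Fubini's theorem and the
Cauchy--Schwarz inequality, for almost every $x$,
\begin{equation}\label{error}
\frac1\tau\int_0^\tau t^{1/2}|f_x|\,dt\le
\Big(\int_0^\tau|f_x|^2dt\Big)^{1/2}\longrightarrow0\qquad(\tau\to0).
\end{equation}

The definition of $p$ gives $\theta(\partial_x)=\sum p_jw^j$. Multiply this by
$-2i$ and use Lemma~\ref{coord}(ii), the relation $w^n\equiv u_\zeta$ and the
bound on $q$. We obtain
\begin{equation}\label{identity}
\mu\,(-u_t-iu_x)=1+O\big(t+t^{1/2}|f_x|\big).
\end{equation}
For $x$ in a compact subinterval of $(-r,r)$ and small $\tau$, consider
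$$
m_\tau(x)=\frac1\tau\int_0^\tau(-u_t-iu_x)\,dt
=-\frac{u(x,\tau)}{\tau}-i\,\frac{d}{dx}\Big(\frac1\tau\int_0^\tau u\,dt\Big).
$$
By (\ref{estu}), these functions are uniformly bounded, $c\le\Re m_\tau\le C$,
and $\Im m_\tau\to0$ in the sense of distributions as $\tau\to0$.

Now average (\ref{identity}) over $0<t<\tau$. Since $\nabla u$ is bounded and
$\mu(x,t)\to\mu^*(x)$, it follows from (\ref{error}) that $\mu^*m_\tau\to1$
almost everywhere. Thus $\mu^*\ne0$ and $m_\tau\to1/\mu^*$ almost everywhere.
By dominated convergence this limit also holds in the sense of distributions.
So $1/\mu^*$ is real and lies in $[c,C]$ almost everywhere. \qed

\vskip 0.1cm
\noindent{\it Proof of Proposition~\ref{key}.}
By Lemma~\ref{real} and Lemma~\ref{fatou}(i), $c_0-\Re\mu\le Ct^{1/2}$, which
gives the first inequality. By Lemma~\ref{real}, (\ref{estu}) and
(\ref{estp}), we have $y^*=0$ almost everywhere. Lemma~\ref{fatou}(ii) gives
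the second inequality. \qed

\section{Regularity up to the boundary}

\subsection{Regularity along the half discs}

\begin{proposition}\label{discs}
After shrinking $\Omega$, the derivative $\partial_t^kf$ is bounded on $\Omega$
for every $k$.
\end{proposition}

Put $G=(f,p)$. The point is that $\nabla y$ determines $\nabla G$. This is the
analytic form of the total reality of the conormal bundle used in
\cite{We,Tu,CGS}.

\begin{lemma}\label{system}
After shrinking $\Omega$, we have
\begin{equation}\label{sys}
\nabla G\equiv B(G)\nabla y,\qquad\Delta y\equiv Q(G)(\nabla G).
\end{equation}
Here $B(G)$ is a real linear map and $Q(G)$ is a vector valued real quadratic
form, and $B,Q$ are smooth near the compact set $\overline{G(\Omega)}$.
\end{lemma}

\noindent{\it Proof of Lemma~\ref{system}.}
By (\ref{first}) and (\ref{eqp}),
\begin{equation}\label{matrix}
\partial_{\bar\zeta}p_k\equiv\sum_l\Lambda_{kl}(G)\,\bar w^l,\qquad
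\Lambda_{kl}=\sum_jp_j\,d\omega^j(e_k,\bar e_l).
\end{equation}
When $q=0$, the block $(\Lambda_{kl})_{k,l<n}$ is $\mu$ times a negative
definite matrix, by (\ref{herm}). Since $|q|\le Ct^{1/2}$ and
$c\le|\mu|\le C$, this block is invertible near $\overline{G(\Omega)}$ if
$\Omega$ is small. So the equations (\ref{matrix}) with $k<n$, together with
$w^n\equiv u_\zeta$, express $w$ in terms of $\nabla u$ and $\nabla q$ in the
required form. By (\ref{first}) and (\ref{matrix}) the same is then true of
$f_{\bar\zeta}$ and $\mu_{\bar\zeta}$. Hence
$(\Re\mu)_{\bar\zeta}=\mu_{\bar\zeta}-i(\Im\mu)_{\bar\zeta}$ is expressed in
terms of $\nabla y$. The gradient of a real function is determined by its
derivative in $\bar\zeta$, so the first relation follows.

By (\ref{laplace}), $\Delta u$ and $\Delta f$ are quadratic in $\nabla G$ up to
flat terms. If we apply $4\partial_\zeta$ to (\ref{eqp}), the only second
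derivative on the right is $\Delta f$, and every other term is quadratic in
$\nabla G$. This gives the second relation. \qed

\vskip 0.1cm
\noindent{\it Proof of Proposition~\ref{discs}.}
We work on a half disc $\{s=\mathrm{const}\}$, with bounds independent of $s$.
By Proposition~\ref{key} and (\ref{sys}), $y$ vanishes on the diameter and
$|\Delta y|\le C/t$. Lemma~\ref{fatou}(ii) with $\alpha=7/8$ gives
$|\nabla y|\le Ct^{-1/8}$. Then $\nabla G=O(t^{-1/8})$ and
$\Delta y=O(t^{-1/4})$ are bounded in $L^3$. By (\ref{dirichlet}), $y$ is
bounded in $W^{2,3}$, and by the first relation in (\ref{sys}) so is $G$.

For $k\ge1$, (\ref{sys}) and (B) give the implications
$$
G\in W^{k+1,3}\ \Longrightarrow\ \Delta y\in W^{k,3}\ \Longrightarrow\
y\in W^{k+2,3}\ \Longrightarrow\ G\in W^{k+2,3},
$$
with uniform bounds and an arbitrarily small loss of radius. Choose these
losses with sum less than $r/2$. Then $G$ is bounded in
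$W^{k,3}(\D_{r/2}^+)$ for every $k$, and the Sobolev embedding concludes the
proof. \qed

\subsection{Regularity in all the variables}\

\vskip 0.1cm
\noindent{\it Proof of Theorem~\ref{Main2}.}
Let $\Omega_r$ be as in Proposition~\ref{discs}. Fix $m\ge1$ and put $k=m+2$.
For $z=(x,t,s)\in\Omega_{r/2}$ consider
$\varphi(\xi)=(\partial_t^kf)(z+t\xi/2)$ on the unit ball of $\R^{2n}$. We have
$\|\varphi\|_{\CC^0}\le C$ by Proposition~\ref{discs}, and
$\|\varphi\|_{\CC^{km}}\le Ct^{-k}$ by Proposition~\ref{higher}. By
(\ref{interp}), $\|\varphi\|_{\CC^m}\le Ct^{-1}$. Therefore
$$
|\partial_t^kd^mf|\le Ct^{-m-1}=Ct^{1-k}\quad\text{on }\Omega_{r/2}.
$$
For $|x|,|s|,t<r/4$, Taylor's formula in $t$, centered at $r/4$, now gives
$$
|d^mf(x,t,s)|\le C+C\int_t^{r/4}(\tau-t)^{k-1}\tau^{1-k}\,d\tau\le C .
$$
Thus every derivative of $f$ is bounded on a fixed one-sided neighborhood of
$a$, and $f$ is smooth up to the boundary there. The point $a\in\partial D$ was
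arbitrary. \qed

\vskip 0.1cm
\noindent{\it Proof of Theorem~\ref{Main}.}
If (a) holds, then $f_*(J)$ is smooth on $\bar D'$ and $\rho\circ f^{-1}$ is a
defining function of $D'$. The invariance of the Levi form gives (b).

Assume (b). The structures $J$ and $J'=f_*(J)$ are smooth sections of fiber
bundles over $\bar D$ and $\bar D'$, so they extend to almost complex
structures on neighborhoods of these sets. By Theorem~\ref{Main2}, both $f$ and
$f^{-1}$ extend smoothly to the closures. By continuity the two extensions are
inverse to each other. \qed

\section{Appendices}

\subsection{Appendix 1: Fatou's theorem with an error term}\

\vskip 0.1cm
\noindent{\it Proof of Lemma~\ref{fatou}.}
Put $K'=K/(\alpha(1-\alpha))$, so that $\Delta(-K't^\alpha)=Kt^{\alpha-2}$.
Exhaust $\D_r^+$ by smooth relatively compact domains, and let $h_\nu$ be the
harmonic function on the $\nu$-th domain with the same boundary values as
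$\varphi$. Then $|h_\nu|\le K$. The functions $\pm(\varphi-h_\nu)-K't^\alpha$
are subharmonic and negative on the boundary, hence negative. A subsequence of
$(h_\nu)$ converges to a harmonic function $h$ on $\D_r^+$ with
$$
|h|\le K,\qquad|\varphi-h|\le K't^\alpha .
$$
By Fatou's theorem, $h$ has nontangential limits almost everywhere on the
boundary and is their integral against harmonic measure. In particular
$\varphi^*=h^*$ exists almost everywhere. If $\varphi^*\le0$, then $h$ is at
most $K$ times the harmonic measure of the semicircle, which is $O(t)$ on
$\D_{r'}^+$. This proves (i). For (ii), apply (i) to $\pm\varphi$ with a radius
between $r'$ and $r$, and then use (\ref{grad}) on discs of radius $ct$. \qed

\subsection{Appendix 2: A Schwarz lemma in a thin collar}
The argument is the classical one of E.~Heinz, as in the mean value inequality
for holomorphic curves \cite[Section~4.3]{MS}.

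\vskip 0.1cm
\noindent{\it Proof of Lemma~\ref{schwarz}.}
Put $\varphi=\rho'\circ g$. For small $\varepsilon$ the disc lies in a fixed
compact set where $\rho'$ is strictly plurisubharmonic. Together with
(\ref{second}) this gives
$$
c|\nabla g|^2\le\Delta\varphi\le C|\nabla g|^2,\qquad
|\Delta g|\le C|\nabla g|^2 .
$$
Let $S$ be the maximum of $(1-|\zeta|)|\nabla g(\zeta)|$. We may assume that
$S>0$. Let $\zeta_0$ be a point where it is attained, and put
$b=|\nabla g(\zeta_0)|$. For $0<r\le(1-|\zeta_0|)/2$ we have $|\nabla g|\le2b$
on $\zeta_0+\D_r$. Take a cutoff function $\chi\ge0$ supported in
$\zeta_0+\D_{2r}$, equal to $1$ on $\zeta_0+\D_r$, with
$|\Delta\chi|\le Cr^{-2}$. Then
$$
c\int_{\zeta_0+\D_r}|\nabla g|^2\le\int\chi\,\Delta\varphi
=\int\varphi\,\Delta\chi\le C\varepsilon .
$$
Hence (\ref{grad}) gives $rb\le C_1\varepsilon^{1/2}+C_1(rb)^2$, with $C_1$
independent of $g$, $r$ and $\varepsilon$. As $r$ varies, $rb$ takes every
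value in $(0,S/2]$. If $4C_1^2\varepsilon^{1/2}<1$, the value
$2C_1\varepsilon^{1/2}$ violates the inequality. So $S<4C_1\varepsilon^{1/2}$.

It follows that $|\nabla g|\le C\varepsilon^{1/2}$ and
$|\Delta\varphi|\le C\varepsilon$ on $\D_{1/2}$. Since
$|\varphi|\le\varepsilon$, (\ref{grad}) gives
$|\nabla\varphi(0)|\le C\varepsilon$. \qed

\end{document}
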